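\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand*{\di}{\, d}
\newcommand*{\ev}{\mathbf{E}}
\newcommand*{\pr}{\mathbf{P}}
\newcommand*{\law}{\overset{\mathsf{d}}{=}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\eps}{\varepsilon}

\begin{document}

\title{Asymptotic expansions and a local limit theorem for an
exponential functional of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szabados and Sz\'ekely proved that the exponential functional of a
simple, symmetric random walk with mesh $2^{-m}$ converges to
$\int_0^\infty \exp(B(t)-\nu t)\di t$, which has an inverse gamma law.
We show that for every $\nu>0$ the Kolmogorov distance has exact order
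$4^{-m}$, and we give a complete asymptotic expansion. The expansion
holds for arbitrary steps under a moment condition alone, even for
lattice steps. For $\nu$ outside a set of Hausdorff dimension zero it
also holds in total variation if the steps have all moments, and for
the density and each of its derivatives if they take finitely many
values. The exceptional set cannot be removed in general: there are
steps with all moments whose functionals are singular at every dyadic
mesh, for a dense $G_\delta$ set of $\nu$.
\end{abstract}

\renewcommand{\thefootnote}{\alph{footnote}}
\footnotetext{2020 \emph{MSC.} Primary 60F05, 60G50. Secondary 28A80,
60G30.}

\section{Introduction}

The pricing of Asian options and of perpetuities leads to time
integrals of geometric Brownian motion. Over an infinite horizon the
law of such an integral is explicit. If $B$ is a Brownian motion (BM)
and $Z_a$ is a gamma variable with index $a$ and parameter $1$, then by
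\cite{Duf} and \cite{Yor}
\begin{equation}\label{eq:I}
\mathcal{I}=\int_0^\infty \exp(B(t)-\nu t)\di t \law \frac{2}{Z_{2\nu}}
\qquad (\nu>0).
\end{equation}

To discretize $\mathcal{I}$, let $X,X_1,X_2,\dots$ be i.i.d. with
$\ev X=0$ and $\ev X^2=1$, and let $S_k=X_1+\dots+X_k$ be the
corresponding random walk (RW). For a mesh $0<h\le1$ put
\begin{equation}\label{eq:Y}
Y_h=h^2\sum_{k=0}^\infty \Pi_k,\qquad \Pi_k=\xi_1\cdots\xi_k,\qquad
\xi_j=\exp(hX_j-\nu h^2),
\end{equation}
and $F_h(y)=\pr(Y_h\le y)$. By the \emph{basic case} we mean
$\pr(X=\pm1)=\frac12$ and $h=2^{-m}$.

The basic case is the subject of \cite{SzSz}. Using a nested sequence
of RWs, they show that $Y_h\to\mathcal{I}$ a.s., together with the
moments, and deduce (\ref{eq:I}); see their Lemma 1 and Theorem 3. No
rate is given. They also show that $Y_h$ is singular when $\nu$ is
large compared with $4^m$. Their method needs $\xi_j<1$, so it says
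nothing about the type of $Y_h$ when $\nu$ is fixed and $m\to\infty$.

For Gaussian steps, convergence to $\mathcal{I}$ is proved in
\cite{PZ}. Edgeworth expansions for perpetuities are obtained in
\cite{BG}, in a different regime with a normal limit. For finitely
valued steps the law of $Y_h$ is a non-homogeneous self-similar measure
that contracts on average. The dimension of contracting self-similar
measures on the line is now known, see \cite{OAI} and \cite{KK26}. They
are absolutely continuous for almost all supercritical parameters by
\cite{SSS}, and typically have power Fourier decay, with a small
exponent, by \cite{Sol}. Absolutely continuous examples with algebraic
parameters, some contracting only on average, are given in \cite{KK24}.
These results concern one fixed measure. We know of no earlier sharp
rate or local limit theorem for the convergence of $Y_h$.

In Section 2 we expand $F_h$ in powers of $h$, uniformly in $y$, for
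every $\nu>0$ and as far as the moments of $X$ allow (Theorem
\ref{th:df}). In the basic case this gives
\[
\sup_y|F_h(y)-\pr(\mathcal{I}\le y)|=c_\nu4^{-m}+O(16^{-m}),
\qquad c_\nu>0 .
\]
The strongest statement one could hope for is convergence in total
variation for all steps and all $\nu$. In Section 3 we show that this
is false (Theorem \ref{th:sing}). Sections 4 and 5 show that for steps
with all moments it is true outside a set of $\nu$ of Hausdorff
dimension zero, with the full expansion (Theorem \ref{th:local}). For
such $\nu$, in the basic case, $Y_h$ has a $C^k$ density once $m$ is
large, and the densities converge in $C^k$ at the rate $4^{-m}$, for
every $k$. We do not decide whether the exceptional set is empty in the
basic case.

\section{The distribution function of the discrete exponential
functional}

We view $F_h$ as a survival probability, as is classical in ruin theory
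\cite{Har}, and expand it in the manner of \cite{TT}. No condition of
Cram\'er type will be needed, because the limiting distribution
function is flat at the origin.

Let us first construct the coefficients. For a variable $x>0$ write
\[
\partial=\frac{d}{dx},\qquad D=x\partial,\qquad a=2\nu,\qquad
w=\frac2x,\qquad g=\frac{w^ae^{-w}}{\Gamma(a)} .
\]
The distribution function of $2/Z_a$ is $G_0(x)=\pr(Z_a\ge w)$. We have
$DG_0=g$ and $Dg=(w-a)g$. Formal Taylor expansion of
$\ev u(x/\xi_1)-u(x+h^2)$ defines differential operators $\cL_j$ by
\begin{equation}\label{eq:L}
\sum_{i\ge1}\frac1{i!}\left(\ev(\nu h^2-hX)^i\,D^i-h^{2i}\partial^i
\right)=\sum_{j\ge2}h^j\cL_j .
\end{equation}
The operator $\cL_j$ involves only the first $j$ moments of $X$, and
$\cL_2=\frac12(D+a-w)D$. In particular $\cL_2G_0=0$.

Let $\cG$ be the space of smooth functions $u$ on $(0,\infty)$ such
that for each $i\ge0$ there is a $C$ with
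$|D^iu|\le C(1+w+|\log x|)^Cg$. It contains $g$ and is preserved by $D$
and by multiplication by $w$. So each $\cL_j$ maps both $G_0$ and $\cG$
into $\cG$.

For $v\in\cG$ the equation $\cL_2u=v$ has exactly one solution in
$\cG$. Indeed, it is equivalent to
\[
Du(x)=g(x)\left(c+2\int_1^x\frac{v(t)}{g(t)}\frac{dt}{t}\right),
\]
and the right side is in $\cG$. For exactly one $c$ it has integral
zero against $dx/x$. Integrating from $0$ when $x\le1$, and from
$\infty$ when $x\ge1$, we then get $u\in\cG$. Hence we may define
$G_j\in\cG$ recursively by
\begin{equation}\label{eq:G}
\cL_2G_j=-\sum_{i<j}\cL_{j+2-i}\,G_i\qquad(j\ge1),
\end{equation}
as long as $\ev|X|^{j+2}<\infty$. Extended by zero to $x\le0$, each
$G_j$ is smooth on $\mathbb{R}$, and its derivatives of positive order
are bounded and integrable. If $X$ is symmetric, then $\cL_j$ and $G_j$
vanish for odd $j$. Put
\[
U_{n,h}=G_0+hG_1+\dots+h^nG_n .
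\]

Next consider the Markov chain $R_0=y$, $R_k=(R_{k-1}-h^2)/\xi_k$, that
is,
\begin{equation}\label{eq:R}
R_k=\Pi_k^{-1}\Big(y-h^2\sum_{i<k}\Pi_i\Big).
\end{equation}
Once it leaves $(0,\infty)$, it never returns. Let $I_0=(0,e)$ and
$I_i=[e^i,e^{i+1})$ for $i\ge1$.

\begin{lem}\label{le:green}
There is a $C$ such that $\sum_k\pr(R_k\in I_i)\le Ch^{-2}$ for all
$y$, all $i$ and all small $h$.
\end{lem}

\begin{proof}
It suffices to find $c,T>0$ such that, from any $y\in I_i$, with
probability at least $c$ the chain does not visit $I_i$ at any time
$k\ge Th^{-2}$. The strong Markov property then bounds the expected
number of visits by $\lceil Th^{-2}\rceil/c$.

Kolmogorov's inequality on dyadic ranges of $h^2k$ gives
\[
\pr\left(hS_k>b+\nu h^2k/2\mbox{ for some }k\right)\le
\frac1{b^2}+\sum_{l\ge0}\frac{2^{l+1}}{(b+\nu2^{l-1})^2}\le\frac12
\]
for a large $b=b(\nu)$. Outside this event
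$\Pi_k\le\exp(b-\nu h^2k/2)$ for all $k$, and $Y_h\le y_0=e^b(1+2/\nu)$.
If $e^i\ge2y_0$, then (\ref{eq:R}) gives
$R_k\ge\frac12e^i\exp(\nu h^2k/2-b)$. This exceeds $e^{i+1}$ for
$k\ge Th^{-2}$ if $T$ is large.

For the other values of $i$ we have $y\le2ey_0$. The chain is then
negative at time $\lceil h^{-2}\rceil$ whenever
$h^2\sum_{k<h^{-2}}\Pi_k>2ey_0$. By Donsker's theorem this sum
converges in law to the unbounded variable
$\int_0^1\exp(B(t)-\nu t)\di t$. So the event has probability bounded
away from zero for small $h$.
\end{proof}

\begin{thm}\label{th:df}
Let $s\ge2$ be real and suppose that $\ev|X|^s<\infty$. Then for every
$\nu>0$, as $h\to0$,
\begin{equation}\label{eq:df}
\sup_y\Big|F_h(y)-\sum_{0\le j\le s-2}h^jG_j(y)\Big|=o(h^{s-2}).
\end{equation}
\end{thm}

\begin{proof}
Let $n=\lfloor s\rfloor$, $U=U_{n-2,h}$ and
$r(y)=\ev U((y-h^2)/\xi_1)-U(y)$. Note that $r(y)=0$ for $y\le0$.

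By (\ref{eq:R}), the chain stays positive for ever exactly when
$Y_h\le y$. On that event it tends to infinity a.s., by Lemma
\ref{le:green}. Since $U$ is bounded and $U(\infty)=1$, we get
$\ev U(R_k)\to F_h(y)$. Telescoping and Lemma \ref{le:green} yield
\begin{equation}\label{eq:tele}
|F_h(y)-U(y)|=\Big|\sum_{k\ge0}\ev\,r(R_k)\Big|\le
Ch^{-2}\sum_{i\ge0}\sup_{I_i}|r| .
\end{equation}
It remains to show that the last sum is $o(h^s)$.

For $0<y\le h^2$ we have $|r(y)|=|U(y)|=O(h^{n+1})$, because $U$ is
flat at $0$. For $y>h^2$ put $x=y-h^2$ and $\eta=\nu h^2-hX$, so that
$r(y)=\ev U(xe^\eta)-U(x+h^2)$. The norm
$\|v\|_*=\sum_{i\in\mathbb{Z}}\sup_{[e^i,e^{i+1})}|v|$ is finite on
$\cG$, and a dilation of the variable at most doubles it. So Taylor's
formula in $\log x$, with integral remainder of order $n$ or $n+1$,
gives
\[
\Big\|U(e^\eta\,\cdot)-\sum_{i\le n}\frac{\eta^i}{i!}D^iU\Big\|_*
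\le C\min(|\eta|^n,|\eta|^{n+1})
\le C|\eta|^s\min(1,|\eta|^{n+1-s}).
\]
By dominated convergence the expectation of the right side is $o(h^s)$.
Taylor's formula in $x$ gives
\[
\Big|U(x+h^2)-\sum_{i\le n}\frac{h^{2i}}{i!}\partial^iU(x)\Big|\le
\frac{Ch^{2n+2}}{1+x}.
\]
The expected difference of the two Taylor polynomials is a polynomial
in $h$ with coefficients in $\cG$. By (\ref{eq:L}) and (\ref{eq:G}) its
terms of degree at most $n$ vanish, so its norm is $O(h^{n+1})$.
Finally, $y\in I_0$ implies $x\in I_0$, and $y\in I_i$ implies
$x\in I_{i-1}\cup I_i$ for $i\ge1$. Hence the last sum in
(\ref{eq:tele}) is $o(h^s)$.
\end{proof}

The proof did not use (\ref{eq:I}). So together with the a.s.
convergence in \cite{SzSz}, it proves that identity once more.

The exponent $s$ in the moment condition cannot be lowered. Suppose
that (\ref{eq:df}) holds with some $G_1,G_2,\ldots\in\cG$. Then
$\pr(Y_h>h^{-b})=o(h^{s-2})$ for a large $b$. Put
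$k=\lfloor h^{-2}\rfloor$ and $x=(b+3)h^{-1}\log(1/h)$. Since
$Y_h\ge h^2\Pi_k$, we get $\pr(S_k>x)=o(h^{s-2})$. The inequalities of
Bonferroni and Chebyshev give $\pr(S_k>x)\ge\frac14k\,\pr(X>2x)$ for
small $h$. Thus $\pr(X>2x)=o(h^s)$, and $X^+$ has all moments of order
less than $s$.

The coefficients can be computed from
$\cL_2(\partial G_0/\partial a)=-g/2$ and
$\cL_2(Pg)=\frac12gD(DP+(w-a)P)$. Since
$\cL_3=-\frac16\ev(X^3)D^3$, one finds
\[
G_1=\frac{\ev X^3}{6}\left((3a+1-w)g-2a^2\frac{\partial G_0}
{\partial a}\right).
\]
In the basic case $G_1=G_3=0$, and
\begin{align*}
\cL_4G_0&=\left(\frac{\nu^2}{2}D^2+\frac\nu2D^3+\frac1{24}D^4
-\frac12\partial^2\right)G_0\\
&=-\frac g{24}\left(2w^3-6aw^2+(6a^2+3a-1)w-2a^3\right).
\end{align*}
Therefore
\begin{equation}\label{eq:G2}
G_2=\frac{a^3}{6}\frac{\partial G_0}{\partial a}
-\frac g{36}\left(2w^2-(7a-4)w+11a^2+6a+1\right).
\end{equation}
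As $x\to\infty$ the first term has order $x^{-a}\log x$ and the second
has order $x^{-a}$, so $G_2\not\equiv0$. This proves the formula in the
Introduction, with $c_\nu=\max|G_2|$.

\section{Singularity of the discrete exponential functional}

Theorem \ref{th:df} says that for steps with all moments $F_h$ is
within any power of $h$ of a smooth function. We now show that
$Y_h$ may nevertheless be singular at every dyadic mesh.

Recall that the law of $Y=1+\xi_1+\xi_1\xi_2+\cdots$ is either
absolutely continuous or singular, cf. \cite{Gri}. Indeed, both parts
of its Lebesgue decomposition are invariant under the random map
$y\mapsto1+\xi_1y$, and there is only one invariant probability.

The entropy condition of \cite{SzSz} fails for small $h$, so we use
arithmetic instead, in the spirit of \cite{Erd39}. The role of $p$-adic
drifts for rational affine maps is known from \cite{Bro}. Write $\|x\|$
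for the distance from $x$ to the nearest integer.

\begin{lem}\label{le:arith}
Let $\xi_j=2^{-u_j}3^{-v_j}$, where the $(u_j,v_j)$ are i.i.d., take
finitely many values in $\mathbb{Z}^2$, and satisfy $\ev u_1>0$,
$\ev v_1>0$. Suppose that $\xi_1$ takes a value $\gamma$ with
probability $p<1$, and that $\gamma<p^{3/2}$. Then $Y$ is singular.
\end{lem}

\begin{proof}
Let $\bar u_k,\bar v_k$ be the partial sums, and let
$Y^{(k)}=1+\xi_{k+1}+\xi_{k+1}\xi_{k+2}+\cdots$. Then
\begin{equation}\label{eq:split}
2^{\bar u_k}3^{\bar v_k}Y=\sum_{i<k}2^{\bar u_k-\bar u_i}
3^{\bar v_k-\bar v_i}+Y^{(k)} .
\end{equation}
For an integer $b$ let $B_k$ be the event that
$\bar u_k-\bar u_i\ge-b$ and $\bar v_k-\bar v_i\ge-b$ for all
$0\le i\le k$, and that $(\bar u_k,\bar v_k)$ is within $b\sqrt k$ of
its mean. By time reversal, the law of large numbers and Chebyshev's
inequality, we can fix $b$ so that $\pr(B_k)\ge\frac12$ for all $k$,
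and also $\pr(Y\le b)\ge\frac12$.

Take a large integer $l$ and let $n=\lfloor p^{-l}/4\rfloor$. For
$k=l,2l,\dots,nl$ put
\[
A_k=B_k\cap\{\xi_{k+1}=\dots=\xi_{k+l}=\gamma\}\cap\{Y^{(k+l)}\le b\}.
\]
Then $\pr(A_k)\ge p^l/4$, and $\pr(A_k\cap A_{k'})\le p^{2l}$ for
$k\ne k'$. So the union of these events has probability at least
$np^l/4-n^2p^{2l}/2$, which tends to $1/32$ as $l\to\infty$.

Let $y_*=(1-\gamma)^{-1}$. On $A_k$ we have
$|Y^{(k)}-y_*|\le(b+y_*)\gamma^l$, and
$Q=6^b2^{\bar u_k}3^{\bar v_k}$ is a positive integer. By
(\ref{eq:split}),
\[
\|QY-6^by_*\|\le C\gamma^l .
\]
The point $(\bar u_k,\bar v_k)$ is within $b\sqrt{nl}$ of a fixed
segment of length $O(nl)$, so $Q$ has $O((nl)^{3/2})$ possible values.
Thus on the union of the $A_k$ the variable $Y$ lies in a non-random
set $H_l$ of period $1$, whose Lebesgue measure in $[0,1]$ is
$O(l^{3/2}(\gamma p^{-3/2})^l)$. This is summable in $l$. Hence
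$\limsup H_l$ is a null set containing $Y$ with probability at least
$1/32$. As the law of $Y$ is of pure type, it is singular.
\end{proof}

Let $\kappa=\log2/\log3$. The next lemma provides a dense supply of
such multipliers.

\begin{lem}\label{le:dense}
Let $p\in\mathbb{R}^n$ be a positive probability vector with
$p_1/p_2\notin\mathbb{Q}(\kappa)$. Then the vectors
$(u\log2+v\log3,\ p\cdot u)$, where $u,v\in\mathbb{Z}^n$, are dense in
$\mathbb{R}^{n+1}$.
\end{lem}

\begin{proof}
These vectors form a group. If it is not dense, then some nonzero
$(\theta,\tau)\in\mathbb{R}^n\times\mathbb{R}$ has an integer scalar
product with each of them. So $k_i=\theta_i\log3$ and
$l_i=\theta_i\log2+\tau p_i$ are integers, and
$\tau p_i=l_i-\kappa k_i$. The assumption on $p_1/p_2$ forces $\tau=0$.
Since $\kappa$ is irrational, all $k_i$ vanish. Then $\theta=0$, a
contradiction.
\end{proof}

We combine the lemmas by a category argument. For such arguments in the
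theory of self-similar measures see \cite{PSS} and \cite{SV}.

\begin{thm}\label{th:sing}
There is a step distribution with mean $0$, variance $1$ and all
moments finite, and a $G_\delta$ set containing the positive rationals,
such that $Y_{2^{-m}}$ is singular for every $\nu$ in this set and
every $m\ge0$.
\end{thm}

\begin{proof}
Let $\mathcal{X}$ be the space of laws on $\mathbb{R}$ with all moments
finite, with the topology generated by the Wasserstein metrics of all
orders. It is completely metrizable, and Wasserstein balls are convex.
Let $\mathcal{X}_0$ be the closed subset of laws with mean $0$ and
variance $1$.

Fix $h$. The law of $Y_h$ is a weakly continuous function on
$\mathcal{X}_0\times(0,\infty)$. Indeed, suppose that two multipliers
are coupled with $\ev|\log\xi_1-\log\xi_1'|\le\delta^2$. By the maximal
ergodic inequality, $|\log\Pi_k-\log\Pi_k'|\le\delta k$ for all $k$
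with probability at least $1-\delta$. Moreover,
$\sum\Pi_ke^{\pm\delta k}\to\sum\Pi_k$ a.s. as $\delta\to0$. A law is
singular exactly when, for each $n$, it gives mass greater than $1-1/n$
to an open set of length less than $1/n$. So the parameters for which
$Y_h$ is singular form a $G_\delta$ set. By Baire's theorem it now
suffices to show that, for fixed $h$ and $\nu$, the step laws with
singular $Y_h$ are dense in $\mathcal{X}_0$.

The finitely supported laws whose weights satisfy
$p_1/p_2\notin\mathbb{Q}(\kappa)$ are dense in $\mathcal{X}_0$. Let $X$
have such a law, and let $\mathcal{N}$ be a convex open neighborhood of
it in $\mathcal{X}$. Call $x$ admissible if
$\exp(hx-\nu h^2)=2^{-u(x)}3^{-v(x)}$ with integers $u(x),v(x)$. For a
law $P$ carried by finitely many admissible points put
\[
\Phi(P)=\int(x,\,x^2,\,u(x))\di P(x).
\]
Let $\mathcal{C}$ be the convex set of such laws in $\mathcal{N}$.
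Apply Lemma \ref{le:dense} to move the atoms of $cX+c'$ slightly, for
$(c,c')$ near $(1,0)$. This shows that the closure of
$\Phi(\mathcal{C})$ contains $O\times\mathbb{R}$, where $O$ is a
neighborhood of the point $(0,1)$. Since $\Phi(\mathcal{C})$ is convex,
$z=(0,1,\nu h^2/(2\log2))$ is one of its interior points. So $z$ is
interior to a simplex with vertices $\Phi(P_1),\dots,\Phi(P_4)$, where
$P_i\in\mathcal{C}$.

Let $x_l$ be the admissible point with $u=v=l$, and let $p=6^{-l/2}$.
Then $x_l=O(l)$. For large $l$ there is therefore a convex combination
$P'$ of $P_1,\dots,P_4$ such that $P=(1-p)P'+p\,\delta_{x_l}$ satisfies
$\Phi(P)=z$. These combinations form a compact subset of $\mathcal{N}$,
and $pl^k\to0$ for every $k$. Hence
$P\in\mathcal{N}\cap\mathcal{X}_0$ for large $l$. Under $P$ we have
$\ev u\log2+\ev v\log3=\nu h^2$, so both terms equal $\nu h^2/2>0$. The
multiplier $\gamma=6^{-l}$ has probability at least $p$, and
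$\gamma<p^{3/2}$. By Lemma \ref{le:arith}, $Y_h$ is singular.
\end{proof}

\section{The characteristic function of the discrete exponential
functional}

From now on $X$ has all moments. We show that at frequencies beyond a
power of $1/h$ the characteristic function of $Y_h$ is very small,
unless $\nu$ lies in a small set. The underlying idea is that of
\cite{Erd40} and \cite{Kah}. Conditioning to obtain a convolution is
taken from \cite{SSS}, and the walk on vectors of counts is used in
\cite{Sol}. Here we need an arbitrarily large exponent of decay,
uniformly as $h\to0$, in the presence of expanding multipliers. For
this we work with whole blocks of phases instead of single ones.

Fix $0<\nu_0<\nu_1$, $K\ge2$ and $0<\eps<1$, and let
$\nu\in[\nu_0,\nu_1]$. The positive constants $c,C,C_0,C_1,\dots$
depend only on the law of $X$ and on $\nu_0,\nu_1,K$. After them we
choose, in this order, large integers $\Lambda$ and $J$, a large $A$
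and a small $h_0$. These four may also depend on $\eps$. Throughout the
section
\[
h\le h_0,\qquad q\ge A\log(1/h)\mbox{ is an integer},\qquad
e^q\le|t|\le e^{q+1}.
\]
With a large integer $C_1\ge1/\nu_0$ put
\[
M=\lceil\Lambda^{-2}h^{-1}\rceil,\qquad L=8M^2,\qquad N=C_1\Lambda^4q .
\]
Then $\Lambda^{-2}\le hM\le2\Lambda^{-2}$ and
$8C_1q\le h^2LN\le32C_1q$. For $0\le j<N$, \emph{stage} $j$ consists of
the times $jL\le k<(j+1)L$.

Let $\cA$ be the $\sigma$-field generated by the unordered pairs
$\{X_{k+1},X_{k+2}\}$, $k$ even. The even terms of (\ref{eq:Y}) are
$\cA$-measurable. Given $\cA$, the odd terms are independent, and each
is determined by a fair choice of the order in its pair. Hence
\begin{equation}\label{eq:prod}
\left|\ev(e^{itY_h}\mid\cA)\right|=\prod_{k\text{ even}}
|\cos\pi\vartheta_k|,\qquad \vartheta_k=c_ke^{\alpha-\beta k},
\end{equation}
where
\[
\beta=\nu h^2,\qquad e^\alpha=|t|h^3e^{-\beta},\qquad
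c_k=e^{hS_k}\,\frac{|e^{hX_{k+1}}-e^{hX_{k+2}}|}{2\pi h}.
\]
We shall use the inequality $|\cos\pi x|\le\exp(-\|x\|^2)$.

We follow the position of the walk through a centered RW $V_k$ in
$\mathbb{R}^d$, with $S_k=\lambda(V_k)$ for a linear form $\lambda$.
Either $V_k=S_k$, or $V_k$ has bounded steps. Let $|\cdot|$ be the
maximum norm. Call a sequence $z_0=0,z_1,\dots,z_N$ in $\mathbb{Z}^d$
\emph{tame} if
\[
\max_j hM\lambda(z_j)\le2\nu_0C_1q,\qquad
\sum_{j<N}\left(|z_{j+1}-z_j|-\Lambda\right)^+\le(K+2)q .
\]
The \emph{coarse path} of the walk is $z_j=\lfloor V_{jL}/M\rfloor$,
with integer parts taken in each coordinate.

\begin{lem}\label{le:tame}
The coarse path is tame except with probability
$2e^{-Kq}+h^Kq^{-2}$. For bounded steps the second term can be omitted.
\end{lem}

\begin{proof}
Suppose first that each coordinate $X'$ of a step satisfies
\begin{equation}\label{eq:mgf}
\ev e^{\theta X'}\le e^{C\theta^2}\qquad(|\theta|\le1/M),
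\end{equation}
and that the same holds for the step of $S$. This is true for bounded
steps. Doob's inequality with $\theta=ch$, for a small $c$ independent
of $C_1$, gives
\[
\pr\Big(\max_{k\le LN}hS_k>\nu_0C_1q\Big)\le
\exp\left((-c\nu_0+32Cc^2)C_1q\right)\le e^{-Kq}
\]
if $C_1$ is large. This fixes $C_1$. The variables
$T_j=1+|V_{(j+1)L}-V_{jL}|/M$ are independent, and $\ev e^{T_j}\le C$.
So for large $\Lambda$
\[
\pr\Big(\sum_{j<N}(T_j-\Lambda)^+>(K+1)q\Big)\le
e^{-(K+1)q}(1+Ce^{-\Lambda})^N\le e^{-Kq}.
\]
As $|z_{j+1}-z_j|\le T_j$, the coarse path is tame outside these two
events.

If $V=S$ has unbounded steps, write $X=X'+X''$, where $X'$ is
$X1_{\{|X|\le M\}}$ minus its mean. Then $X'$ satisfies (\ref{eq:mgf})
with an absolute constant, so the two estimates hold for the walk with
steps $X'$. Every absolute moment of $X''$ is smaller than any power of
$h$, and $LN\le Cqh^{-2}$. Hence $\sum_{k\le LN}|X_k''|$ has mean at
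most $q/2$ and fourth central moment at most $h^Kq^2/16$. It exceeds
$q$ with probability at most $h^Kq^{-2}$. If it does not exceed $q$,
the steps $X''$ add at most $hq$ to $\max hS_k$ and at most $q$ to
$\sum(T_j-\Lambda)^+$, and the coarse path is still tame.
\end{proof}

A \emph{block} at $(j,z)$ is a finite nonempty family of functions
$\vartheta(\alpha,\beta)=be^{\alpha-\beta k}$, with $k$ in stage $j$,
such that
\begin{itemize}
\item every coefficient $b$ is within a factor $C_0$ of
$\exp(hM\lambda(z))$;
\item at least a quarter of the members have $k<jL+L/2$, and at least a
quarter have $k\ge jL+3L/4$.
\end{itemize}
A block is \emph{resonant} at $(\alpha,\beta)$ if $\|\vartheta\|\le1/M$
for at least nine tenths of its members.

Suppose that blocks $\cB(j,z)$ are assigned to some of the pairs
$(j,z)$. Call $\nu$ \emph{exceptional} for this assignment if, for some
$t$ and some tame sequence, $\cB(j,z_j)$ is defined and resonant for
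all but at most $C_2q$ stages. The constants $C_0$ and $C_2$ are taken
large enough for the proof of Lemma \ref{le:cf}.

\begin{lem}\label{le:cover}
For every assignment, the exceptional values of $\nu$ can be covered by
at most $e^{\eps q}$ intervals of length $e^{-q/2}$.
\end{lem}

\begin{proof}
Cover the range of $(\alpha,\beta)$ by $Cq$ rectangles with sides at
most $C$ in $\alpha$ and $1/(LN)$ in $\beta$. Work in one rectangle,
and fix a point $(\alpha_*,\beta_*)$ of the range in it. On this
rectangle all members of $\cB(j,z)$ are within a factor $C$ of
\[
\sigma(j,z)=\exp(\alpha_*+hM\lambda(z)-\beta_*Lj).
\]
Along a tame sequence, for $j\ge N/2$,
\begin{equation}\label{eq:small}
\log\sigma(j,z_j)\le q+1+2\nu_0C_1q-4\nu_0C_1q\le0 .
\end{equation}

First we select a sparse chain of resonant blocks. Take a point
$(\alpha,\beta)$ and a tame sequence that make some $\nu$ exceptional.
Let $j_0$ be the first stage with a resonant block, and let $j_i$ be
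the first such stage with $j_i\ge j_{i-1}+J$. Put
$\sigma_i=\sigma(j_i,z_{j_i})$, and stop at the first index $r$ with
$\sigma_r\le1$. Our choices ensure $C_2q<N/4$ and $J<N/4$. So by
(\ref{eq:small}) the procedure does stop, with $j_r<N$ and $r\le N/J$.
The \emph{chain} is the sequence $(j_i,z_{j_i})$, $0\le i\le r$.

Put $j_{-1}=0$, $\sigma_{-1}=e^{\alpha_*}$, $H=\Lambda J$ and
$s_i=\max(j_i-j_{i-1},|z_{j_i}-z_{j_{i-1}}|)$. The difference
$j_i-j_{i-1}$ exceeds $J$ by at most the number of stages in
$[j_{i-1},j_i)$ without a resonant block. Together with tameness and
the definition of $\sigma$, this gives
\begin{equation}\label{eq:gaps}
\sum_{i=0}^r(s_i-H)^+\le C\Lambda q,\qquad
|\log\sigma_i-\log\sigma_{i-1}|\le C\Lambda^{-2}s_i .
\end{equation}
In particular
\begin{equation}\label{eq:top}
\log\sigma_0\ge q-3\log(1/h)-C-C\Lambda^{-2}(H+C\Lambda q)\ge3q/4 .
\end{equation}
Also $\sum s_i\le3\Lambda N=3HN/J$. A chain is determined by its
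increments, whose norms are the $s_i$. So the number of possible chains
is at most
\begin{equation}\label{eq:chains}
\sum_{r\le N/J}e^{3N/J}\Big(\sum_{x\in\mathbb{Z}^{d+1}}e^{-|x|/H}
\Big)^{r+1}\le\exp\Big(\frac{CN\log H}{J}\Big).
\end{equation}

Next fix a chain. Measure the difference
$\Delta=(\Delta\alpha,\Delta\beta)$ of two points of the rectangle by
the norms
\[
|\Delta|_i=|\Delta\alpha-Lj_i\Delta\beta|+L|\Delta\beta| .
\]
We claim that if the $i$th block of the chain is resonant at both
points, then
\begin{equation}\label{eq:gain}
|\Delta|_i\le\frac{c}{\sigma_i}\qquad\mbox{implies}\qquad
|\Delta|_i\le\frac{C_3}{M\sigma_i}.
\end{equation}
Indeed, each member satisfies
$|\Delta\log\vartheta|=|\Delta\alpha-k\Delta\beta|\le|\Delta|_i$, so
$|\Delta\vartheta|\le\frac12$ if $c$ is small. At least four fifths of
the members are within $1/M$ of an integer at both points. For these
the two integers coincide, so $|\Delta\vartheta|\le2/M$ and
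$|\Delta\alpha-k\Delta\beta|\le C/(M\sigma_i)$. Two of these members
have times $k$ at least $L/4$ apart. This proves (\ref{eq:gain}).

Let $\Omega_i$ be the set of points of the rectangle at which the
blocks numbered $i,\dots,r$ are resonant. By downward induction we
cover $\Omega_i$ by sets of $|\cdot|_i$-diameter at most
$C_3/(M\max(1,\sigma_i))$. The whole rectangle has $|\cdot|_r$-diameter
at most $C$, so $CM^2$ sets suffice for $i=r$. Now
$|\Delta|_{i-1}\le(1+s_i)|\Delta|_i$ and
$1+s_i\le\Lambda^2\exp(s_i/\Lambda^2)$. So by (\ref{eq:gaps}) a set of
level $i$ has $|\cdot|_{i-1}$-diameter at most
$C\Lambda^2\exp(Cs_i/\Lambda^2)/(M\sigma_{i-1})$. It can be cut into at
most
\[
\Big(1+\frac{C\Lambda^2}{M}\exp(Cs_i/\Lambda^2)\Big)^2\le
4\exp\left(2C(s_i-H)^+/\Lambda^2\right)
\]
pieces of $|\cdot|_{i-1}$-diameter at most $c/\sigma_{i-1}$. Here we
used that $M$ is large in terms of $\Lambda$ and $J$. By
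(\ref{eq:gain}), the intersections of these pieces with $\Omega_{i-1}$
have the diameter required at level $i-1$.

By (\ref{eq:gaps}) we end with at most $CM^24^{N/J}e^{Cq/\Lambda}$ sets
covering $\Omega_0$. On each of them $\nu=\beta/h^2$ varies by at most
$C_3/(h^2LM\sigma_0)$, which is less than $e^{-q/2}$ by (\ref{eq:top}).
Summing over rectangles and chains, and using (\ref{eq:chains}) and
$M^2\le e^{2q/A}$, we obtain at most
\[
Cq\exp\left(q\Big(\frac C\Lambda+\frac{C\Lambda^4\log(\Lambda J)}{J}
+\frac2A\Big)\right)
\]
intervals. This is at most $e^{\eps q}$ for suitable
$\Lambda,J,A,h_0$.
\end{proof}

\begin{lem}\label{le:cf}
There is a union $E_{h,q}$ of at most $3e^{2\eps q}$ intervals of
length $e^{-q/2}$ such that the following hold for
$\nu\in[\nu_0,\nu_1]\setminus E_{h,q}$, with suprema over
$e^q\le|t|\le e^{q+1}$:

(a) $\pr\left(\sup_t|\ev(e^{itY_h}\mid\cA)|>e^{-Kq}\right)\le
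2h^Kq^{-2}$;

(b) if $X$ takes finitely many values, then
$\sup_t|\ev e^{itY_h}|\le3e^{-Kq}$.
\end{lem}

\begin{proof}
For (a) take $V=S$. Call an even time $k$ active if
$|X_{k+1}|,|X_{k+2}|\le b$ and $|X_{k+1}-X_{k+2}|\ge1/b$. Here $b$ is
fixed so that this event has probability $p>0$. Call stage $j$ regular
if $h|S_k-S_{jL}|\le1$ at its even times, and its first and last
quarters each contain at least $\lceil pM^2/2\rceil$ active times. For
a regular stage, let $\cB(j,z_j)$ consist of the functions
$\vartheta_k$ at the first $\lceil pM^2/2\rceil$ active times of each
of these two quarters. This is a random assignment of blocks, and it
does not depend on $t$ or $\nu$.

A quarter contains $M^2$ even times. By the inequalities of Kolmogorov
and Chernoff, a stage is irregular with probability at most
$h^2L+2e^{-cM^2}\le33\Lambda^{-4}$, independently of the other stages.
The expected number of irregular stages is at most $33C_1q$. So if
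$C_2$ is large, their number exceeds $C_2q/2$ with probability at most
$e^{-Kq}$. Let $W$ be the event that it does not, and that the coarse
path is tame.

A non-resonant block contributes a factor at most $e^{-c}$ to
(\ref{eq:prod}). Take $C_2\ge2K/c$. Then on $W$, every $\nu$ for which
the supremum in (a) exceeds $e^{-Kq}$ is exceptional. Partition the
line into half-open intervals $I$ of length $e^{-q/2}$. Let $W_I$ be
the event that $W$ occurs and $I$ contains such a $\nu$. By Lemma
\ref{le:cover}, $\sum_I\pr(W_I)\le2e^{\eps q}$. Include in $E_{h,q}$
the at most $2e^{2\eps q}$ intervals with $\pr(W_I)>e^{-\eps q}$. For
the remaining $\nu$ the probability in (a) is at most
$e^{-\eps q}+3e^{-Kq}+h^Kq^{-2}$. This is at most $2h^Kq^{-2}$ if $A$
is large.

For (b), let $X$ take the values $x_0,\dots,x_d$ with positive
probabilities $p_0,\dots,p_d$. For $n\in\mathbb{Z}^{d+1}$ put
$k(n)=\sum n_i$ and $V(n)=(n_i-k(n)p_i)_{i=1}^d$. Let $n^{(k)}$ count
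the occurrences of each value among the first $k$ steps, and take
$V_k=V(n^{(k)})$ and $\lambda(v)=\sum(x_i-x_0)v_i$. For every $(j,z)$
let $\cB(j,z)$ consist of the functions
\[
\vartheta_n=\frac{|e^{hx_0}-e^{hx_1}|}{2\pi h}
\exp\Big(h\sum n_ix_i+\alpha-\beta k(n)\Big),
\]
where $k(n)$ is an even time in the last three quarters of stage $j$
and $V(n)\in M(z+[0,1)^d)$. There are $M^d$ vectors $n$ for each of the
$3M^2$ times, so these are blocks. This assignment is not random.
Include in $E_{h,q}$ the intervals that Lemma \ref{le:cover} gives for
it.

Fix $t$ and $\nu$, and condition on the first $jL$ steps. Suppose that
$\cB(j,z_j)$ is not resonant. For each $n$ in this block,
$2M^2\le k(n)-jL<8M^2$ and $|V(n)-V_{jL}|\le M$. By the multinomial
local limit theorem, $n^{(k(n))}=n$ with conditional probability at
least $cM^{-d}$. Let $\eta$ be the number of times $k$ at which
$n^{(k)}$ indexes a member with $\|\vartheta_n\|>1/M$, and
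$\{X_{k+1},X_{k+2}\}=\{x_0,x_1\}$. At these times
$\vartheta_k=\vartheta_n$. The conditional mean of $\eta$ is at least
$cM^2$, and $\eta\le3M^2$. The part $P_j$ of the product
(\ref{eq:prod}) that belongs to stage $j$ satisfies
\[
P_j\le\exp(-\eta/M^2)\le1-\eta/(4M^2).
\]
So its conditional mean is at most $e^{-c}$.

Let $N'$ be the number of non-resonant blocks along the coarse path.
Successive conditioning gives $\ev(e^{cN'}\prod_{j<N}P_j)\le1$. Take
$C_2\ge K/c$. If $\nu$ is not exceptional, then $N'>C_2q$ whenever the
coarse path is tame. By (\ref{eq:prod}) and Lemma \ref{le:tame},
\[
|\ev e^{itY_h}|\le\ev\prod_{j<N}P_j\le e^{-Kq}+2e^{-Kq}.\qedhere
\]
\end{proof}

\section{Approximation of the density of the exponential functional of
BM}

Theorem \ref{th:df} controls the law of $Y_h$ down to any scale that is
a power of $h$, and Lemma \ref{le:cf} controls it below one such scale.
Together they give the local limit theorem.

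\begin{thm}\label{th:local}
Suppose that $X$ has all moments. There is a set $E\subset(0,\infty)$
of Hausdorff dimension zero such that for every $\nu\notin E$ and every
$n\ge0$ the following hold as $h=2^{-m}\to0$:

(a) $Y_h$ has a density $f_h$ for all large $m$, and
\[
\int\Big|f_h(y)-\sum_{j=0}^nh^jG_j'(y)\Big|\di y=O(h^{n+1});
\]

(b) if $X$ takes finitely many values, then for every $k\ge0$ we have
$f_h\in C^k(\mathbb{R})$ for all large $m$, and
\[
\sup_y\Big|f_h^{(k)}(y)-\sum_{j=0}^nh^jG_j^{(k+1)}(y)\Big|=O(h^{n+1}).
\]
\end{thm}

\begin{proof}
Apply Section 4 with $[\nu_0,\nu_1]=[1/l,l]$. Let $E(l,K,\eps)$ be the
set of $\nu$ that lie in $\bigcup_{q\ge A\log(1/h)}E_{h,q}$ for
infinitely many $h=2^{-m}$. Since
\[
\sum_m\ \sum_{q\ge Am\log2}3e^{2\eps q}\,(e^{-q/2})^{6\eps}<\infty,
\]
this set has Hausdorff dimension at most $6\eps$. Hence
\[
E=\bigcup_{l\ge2}\ \bigcup_{K\ge2}\ \bigcap_{i\ge2}E(l,K,1/i)
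\]
has dimension zero, all indices being integers.

Fix $\nu\notin E$ and a large integer $K$. There is an $A$ such that,
for all large $m$, the conclusions of Lemma \ref{le:cf} hold for every
$q\ge A\log(1/h)$. Split the law $\mu$ of $Y_h$ as $\mu_1+\mu_2$,
according to whether or not the supremum in Lemma \ref{le:cf}(a) is at
most $e^{-Kq}$ for all these $q$. This event belongs to $\cA$. So with
$\delta=h^{A+1}$,
\begin{equation}\label{eq:parts}
|\hat\mu_1(t)|\le C|t|^{-K}\quad(|t|\ge1/\delta),\qquad
\mu_2(\mathbb{R})\le Ch^K .
\end{equation}
If $X$ takes finitely many values, we take $\mu_1=\mu$ and $\mu_2=0$
instead. Then (\ref{eq:parts}) holds by Lemma \ref{le:cf}(b). In either
case $\mu_1$ has a density $f\in C^{K-2}$.

Let $\zeta$ be a Schwartz function with $\hat\zeta=1$ on $[-1,1]$, and
put $\zeta_\delta(y)=\delta^{-1}\zeta(y/\delta)$. Let $U=U_{n',h}$,
where $n'\ge n+(A+2)K$. Then
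\begin{equation}\label{eq:four}
f-U'=(f-f*\zeta_\delta)-(U'-U'*\zeta_\delta)
+(F_h-U)*\zeta_\delta'-\mu_2*\zeta_\delta .
\end{equation}
Let $0\le k\le K/2-1$. By Fourier inversion and (\ref{eq:parts}), the
$k$th derivative of the first term is bounded by
$C\int_{1/\delta}^\infty t^{k-K}\di t=O(h^{K/2})$. The same holds for
the second term, since all derivatives of $U'$ are integrable,
uniformly in $h$. By Theorem \ref{th:df}, the $k$th derivative of the
third term is $O(h^{n'}\delta^{-k-1})=O(h^{K/2})$.

If $\mu_2=0$, this proves (b). Indeed, $K$ is arbitrary, and each
derivative of $U_{n',h}-U_{n,h}$ is $O(h^{n+1})$, both uniformly and in
$L^1$.

For (a), let $y_h=h^{-K/4}$. The last term of (\ref{eq:four}) has $L^1$
norm $O(h^K)$. So the total variation of $\mu-U'\,dy$ on $[0,y_h]$ is
$O(h^{K/4})$. On the rest of the half-line,
$\int_{y_h}^\infty|U'|\di y=O(y_h^{-\nu})$, and by Theorem \ref{th:df}
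also $1-F_h(y_h)=O(y_h^{-\nu}+h^{n'})$. Taking $K$ large, we see that
$\mu-U_{n,h}'\,dy$ has total variation $O(h^{n+1})$. In particular
$\mu$ is not singular for large $m$. Being of pure type, it has a
density. This proves (a).
\end{proof}

Let us return to the basic case. For $\nu\notin E$, with $G_2$ given by
(\ref{eq:G2}), we obtain
\[
f_h=G_0'+4^{-m}G_2'+O(16^{-m})
\]
in $L^1$ and in every $C^k$. So for these $\nu$ the singularity found
in \cite{SzSz} occurs at only finitely many levels $m$ of the
approximation.

By Theorem \ref{th:sing}, the set $E$ in Theorem \ref{th:local}(a) must
contain a dense $G_\delta$ set for some steps. The construction of
those steps relies on rare large jumps. Whether $E$ can be taken empty
in the basic case is left open. For rational $\nu$ both multipliers are
integer powers of one number close to $1$, so this question is an
analogue of the open problem of whether all Bernoulli convolutions with
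parameter close to $1$ are absolutely continuous.

\end{document}
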